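\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{\mathbb{R}^2}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title[Short proofs on triangles in arrangements]{Short proofs on simple arrangements of lines and pseudo-lines with the maximum number of triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A \emph{pseudo-line} is the image of a line under a homeomorphism of $\Rn$. By an \emph{arrangement} we mean a simple affine one: a finite set of pseudo-lines, any two of which meet once and cross there, and no three of which share a point. In an arrangement $\A$ of $n$ pseudo-lines, the crossings cut each pseudo-line into two rays and $n-2$ bounded \emph{segments}. A \emph{triangle} is a bounded region with three sides, and $a_3(\A)$ is the number of triangles. A segment is \emph{used} if it is a side of a triangle, and a pseudo-line is \emph{full} if all its segments are used.

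The problem of maximising the number of triangles goes back to Gr\"unbaum \cite{Gru}. As in \cite{BBL}, we write $a_3^s(n)$ for the maximum over arrangements of $n$ lines, and $\overline{a_3^s}(n)$ for the maximum over arrangements of $n$ pseudo-lines. Two standard facts will serve throughout.
\begin{itemize}
\item[(F1)] \emph{No segment is a side of two triangles.} Otherwise the pseudo-lines crossing it at its ends would meet twice.
\item[(F2)] \emph{If $M,N$ cross $L$ consecutively and $L,N$ cross $M$ consecutively, then $L,M,N$ bound a triangle.} Indeed, a pseudo-line entering the region they enclose would cross two of its three sides.
\end{itemize}
By (F1),
\begin{equation}\label{eq:rough}
a_3^s(n)\leq\overline{a_3^s}(n)\leq\lfloor n(n-2)/3\rfloor .
\end{equation}

Bartholdi, Blanc and Loisel \cite{BBL} proved that this bound can be lowered for even $n$, and that it is attained along three sequences of odd $n$. We give simpler proofs of both theorems; their computer results for small $n$ are not discussed. The first theorem is \cite[Theorem 1.1]{BBL}, which we obtain in the sharper form due to Blanc \cite{Bla}.

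\begin{theorem}\label{thm:even}
For even $n\geq4$,
\[\overline{a_3^s}(n)\leq\lfloor n(n-5/2)/3\rfloor\leq\lfloor n(n-7/3)/3\rfloor.\]
\end{theorem}

Blanc's proof finds an unused segment next to each pseudo-line, by a distinction of three cases and an induction along the pseudo-line. In Section~\ref{sec:even} this segment comes from a single parity count.

\bigskip

The second theorem is \cite[Theorem 1.3]{BBL}, whose proof takes up most of that paper.

\begin{theorem}\label{thm:seq}
Let $t\geq0$ be an integer. Then
\[\begin{array}{ll}
a_3^s(n)=n(n-2)/3&\text{for }n=14\cdot2^t+1;\\[2pt]
a_3^s(n)=(n(n-2)-2)/3&\text{for }n=6\cdot2^t+1;\\[2pt]
\overline{a_3^s}(n)=(n(n-2)-2)/3&\text{for }n=18\cdot2^t+1.
\end{array}\]
\end{theorem}

These values equal the bound \eqref{eq:rough}, so the task is to construct arrangements. This is done by \emph{doubling}: a full line is thickened into a narrow bundle. The pattern of the bundle comes from the pseudo-line constructions of Harborth \cite{Har} and Roudneff \cite{Rou} (see also \cite[\S4]{Bla}). Straight versions were given by Forge and Ram\'irez Alfons\'in \cite{FR} and in \cite[Proposition 3.1]{BBL}. The latter is still the one in use. Parpalak and Utkin apply it to realise the third sequence with straight lines \cite{PU1}, a computer-assisted result that we do not reprove. They also extend it to non-simple arrangements \cite{PU3}, where they supply a missing hypothesis on two slopes.

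We keep two ideas of \cite{BBL}: the lines $y=\sin2\beta\,(x-\tan\beta)$, and a grid of intercepts with two points close together. In \cite{BBL} these lines cross each other exactly over the grid points. A correction term is therefore added to their slopes, and a chain of estimates shows that each crossing moves in the right direction. What is new here is to shrink the step of the grid slightly, so that \emph{all} its angles form one arithmetic progression. The uncorrected lines then work as they are, and one addition of angles replaces the estimates. No condition on the slopes of the old lines is needed.

Doubling needs starting arrangements of $7$, $15$ and $19$ (pseudo-)lines, which are checked on figures in \cite{BBL}. We write these finite checks out, using a symmetry to shorten each one.

\section{The even case -- Proof of Theorem \ref{thm:even}}\label{sec:even}

\begin{proof}[Proof of Theorem \ref{thm:even}]
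Take an arrangement of $n$ pseudo-lines, and fix one of them, $L$. Each of the other $n-1$ leaves $L$ along two \emph{pieces} (segments or rays), one above $L$ and one below. A triangle having a piece as a side has a vertex on $L$, hence a side on $L$. Its two other sides are then both upper pieces or both lower pieces. By (F1), the triangles thus match the used upper pieces in pairs, and likewise the used lower pieces. As $n-1$ is odd, some upper piece and some lower piece are sides of no triangle.

These two pieces are not both rays. If they were rays of different pseudo-lines, those pseudo-lines could meet neither above nor below $L$. If they were rays of the same pseudo-line, it would meet only $L$.

So every pseudo-line $L$ passes through an end of an unused segment not contained in $L$. A segment has two ends, so at least $n/2$ segments are unused. The number of triangles is therefore at most $(n(n-2)-n/2)/3$.
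\end{proof}

\section{A way to double arrangements -- Proof of Theorem \ref{thm:seq}}

For even $n\geq2$ and $0<g<\pi$, put
\[h=(\pi-g)/n,\qquad\theta_k=g/2+kh\quad(0\leq k\leq n),\]
so that $\theta_{n/2}=\pi/2$ and $\theta_n=\pi-g/2$. An arrangement of $n+1$ lines is \emph{$g$-regular} if it contains the $x$-axis $Y$ as a full line, and the other lines cross $Y$ at the abscissas $\tan\theta_k$, $k\neq n/2$.

\begin{proposition}\label{prop:double}
Let $n\geq 2$ be even, and let $\A$ be an arrangement of $n+1$ pseudo-lines with a full pseudo-line $Y$. There is an arrangement $\B$ of $2n+1$ pseudo-lines, in which $Y$ is full, such that
\[a_3(\B)\geq a_3(\A)+n^2.\]
If $\A$ is a $g$-regular arrangement of lines and $g<2h$, then $\B$ can be chosen to be a $g$-regular arrangement of lines.
\end{proposition}

\begin{proof}
In the case of pseudo-lines, choose any $g$ with $g<2h$. Indices of the intervals and lines below are read modulo $n+1$.

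1. \emph{The bundle.} The points $\tan\theta_k$ cut the $x$-axis into the open intervals
\[I_0=\tan\big(\,]-g/2,g/2[\,\big),\qquad I_k=\tan\big(\,]\theta_{k-1},\theta_k[\,\big)\quad(1\leq k\leq n).\]
Put $\beta_0=0$ and $\beta_i=\theta_i-h/2$ for $1\leq i\leq n$, and define
\[M_i:\quad y=x\sin2\beta_i+\cos2\beta_i-1\qquad(0\leq i\leq n).\]
Thus $M_0$ is the $x$-axis. The right-hand sides for $M_i$ and $M_j$ differ by
\[2\sin(\beta_i-\beta_j)\big(x\cos(\beta_i+\beta_j)-\sin(\beta_i+\beta_j)\big).\]
We claim that for $i\neq j$,
\begin{equation}\label{eq:sum}
M_i\text{ and }M_j\text{ cross at the abscissa }\tan(\beta_i+\beta_j)\in I_{i+j}.
\end{equation}
This is clear if $i$ or $j$ is $0$. For $1\leq i,j\leq n$,
\[\beta_i+\beta_j=g+(i+j-1)h=\begin{cases}
\theta_{i+j-1}+g/2&\text{if }i+j\leq n,\\
\pi&\text{if }i+j=n+1,\\
\pi+\theta_{i+j-n-1}-g/2&\text{if }i+j>n+1,
\end{cases}\]
and \eqref{eq:sum} follows from $0<g/2<h$.

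2. \emph{The arrangement $\B$.} Take a rectangle $R=[-X,X]\times[-H,H]$ which every $M_i$ traverses from the left side to the right side, and whose interior contains all the points $M_i\cap M_j$ and $(\tan\theta_k,0)$, $k\ne n/2$.

If $\A$ is a $g$-regular arrangement of lines, stretch it by $(x,y)\mapsto(x,\lambda y)$, leaving the $M_i$ unchanged. As $\lambda\to\infty$, the parts of the lines of $\A\setminus\{Y\}$ in the strip $|y|\leq H$ tend to the vertical segments $x=\tan\theta_k$. Fix $\lambda$ large. If $\A$ consists of pseudo-lines, map a narrow neighbourhood of $Y$ onto the strip by a homeomorphism of the plane, so that $Y=M_0$ and these parts are exactly the vertical segments. In that case, also continue each $M_i$ horizontally outside $R$.

In both cases we call these $n$ parts \emph{walls}. They are disjoint, and they cut $R$ into \emph{rooms} $R_0,\dots,R_n$, numbered like the $I_k$. By \eqref{eq:sum}, $M_i\cap M_j$ is interior to $R_{i+j}$. Each $M_i$ crosses each wall, and does not meet $\A\setminus\{Y\}$ elsewhere. Hence $\B=\A\cup\{M_1,\dots,M_n\}$ is a simple arrangement.

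3. \emph{The new triangles.} In $R_k$, the line $M_i$ can meet only $M_{k-i}$ among the lines of the bundle. As $n+1$ is odd, exactly one index satisfies $2i\equiv k$; we call the corresponding line \emph{free} in $R_k$. The others form $n/2$ crossing pairs. By (F2), each pair bounds a triangle with each wall of the room. So every wall carries $n/2$ triangles on each side, which gives $n^2$ triangles.

4. \emph{The old triangles.} The bundle cuts $n$ consecutive segments on a wall, and by (F1) these are the bases of the $n$ triangles just found. The bases of the triangles on one side are disjoint, so the triangles lie alternately left and right of the wall. Hence the free line is the top line of the bundle on one side of the wall, and the bottom line on the other. From room to room, the free line is thus alternately at the top and at the bottom.

By (F1), the $n-1$ triangles of $\A$ along $Y$ are also alternately above and below $Y$. Reflecting $\A$ in $Y$ beforehand if necessary, we may assume that they are above exactly in the rooms where the free line is at the top. By (F2), the free line then cuts off from each of them a triangle of $\B$ with the same apex. The other triangles of $\A$ have no vertex on $Y$, so their sides miss the walls and they remain triangles of $\B$. None of the triangles in this step has two sides in the bundle. Therefore $a_3(\B)\geq a_3(\A)+n^2$.

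5. \emph{The line $Y$.} In a room $R_k$ with $k\neq0$, the line $Y=M_0$ belongs to a pair, so its segments there are used by step 3. In $R_0$ it is free, so its segment there is used by step 4. Thus $Y$ is full in $\B$. Finally, the $\beta_i$ with $i\geq1$ are the midpoints of consecutive $\theta_k$. In the case of lines, $Y$ is therefore crossed at the abscissas $\tan(g/2+kh/2)$, for $0\leq k\leq2n$, $k\neq n$. So $\B$ is $g$-regular.
\end{proof}

\begin{corollary}\label{cor:iterate}
Let $n\geq2$ be even. If the bound \eqref{eq:rough} is attained by $n+1$ pseudo-lines, one of which is full, then it is attained by $2^tn+1$ pseudo-lines for all $t\geq0$. If it is attained by a $g$-regular arrangement of $n+1$ lines for all small $g>0$, then it is attained by $2^tn+1$ lines for all $t\geq0$.
\end{corollary}

\begin{proof}
For $m+1$ pseudo-lines the bound is $\lfloor(m^2-1)/3\rfloor$, which grows by exactly $m^2$ when $m$ is doubled. So it suffices to apply Proposition~\ref{prop:double} $t$ times. In the case of lines, take $g$ small enough that $g<2(\pi-g)/(2^tn)$; the condition $g<2h$ then holds at every step.
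\end{proof}

It remains to exhibit the starting arrangements. Their combinatorial types are not new. The first is the example of \cite{BBL}. The second is a new realisation of the projective arrangement of $16$ lines found by Simmons \cite{Sim}; we read its crossing orders off the example in \cite{BBL}. For the third, the projective types of all optimal arrangements of $19$ pseudo-lines are enumerated in \cite{PU2}. Grouping the crossings of a wiring diagram into composite moves, as we do, is an idea of Wood and of Parpalak and Utkin (see \cite[\S3]{PU2}).

\begin{proof}[Proof of Theorem \ref{thm:seq}]
We check the hypotheses of Corollary~\ref{cor:iterate} for $n=6,14,18$.

1. \emph{Seven lines with $11$ triangles.} Let $n=6$. Take $Y$, the lines
\[A:\ y=3(x+\tan\theta_2),\qquad B:\ y=x+\tan\theta_1,\qquad C:\ y=7(x-\tan\theta_0),\]
and their mirror images $A',B',C'$ in the $y$-axis. For small $g$ the crossings come in the following orders. In brackets is the limit of $\sqrt3\,x$ as $g\to0$.
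\[\begin{array}{lllllll}
\text{on }A:&B\,(-4)&Y\,(-3)&B'\,(-2)&C'\,(-\frac9{10})&A'\,(0)&C\,(\frac94)\\[3pt]
\text{on }B:&A\,(-4)&Y\,(-1)&C'\,(-\frac18)&B'\,(0)&C\,(\frac16)&A'\,(2)\\[3pt]
\text{on }C:&C'\,(0)&Y\,(0^+)&B'\,(\frac18)&B\,(\frac16)&A'\,(\frac9{10})&A\,(\frac94)
\end{array}\]
By (F2) we have the triangle $CC'Y$, the five triangles $ABY$, $BC'Y$, $AB'C'$, $AA'C$, $BB'C$, and the mirror images of these five. This makes $11$ triangles, five of which have a side on $Y$. The arrangement is therefore $g$-regular and attains \eqref{eq:rough}.

\medskip

2. \emph{Fifteen lines with $65$ triangles.} Let $n=14$. We first place $Y$ at infinity. Consider the lines
\[\ell_k:\quad x\cos\theta_k+y\sin\theta_k=(-1)^kq_k\qquad(0\leq k\leq14),\]
where $q_k=60,\,160,\,-1$ for $k\equiv0,1,2\pmod3$ respectively, except that $q_1=150$ and $q_{10}=170$. Use the coordinate $(-1)^k(y\cos\theta_k-x\sin\theta_k)$ along $\ell_k$. The crossing with $\ell_j$ is then at
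\[s_{kj}=\frac{(-1)^{j-k}q_j-q_k\cos((j-k)h)}{\sin((j-k)h)}.\]
Table~\ref{tab} gives the limits of these numbers as $g\to0$, that is, as $h\to\pi/14$ from below.

\begin{table}[ht]
\footnotesize\setlength{\arraycolsep}{2.6pt}
\[\begin{array}{r|rrrrrrrrrrrrrr}
\hline
k&\mathbf{1}&\mathbf{13}&\mathbf{3}&\mathbf{7}&\mathbf{2}&\mathbf{9}&\mathbf{5}&\mathbf{8}&\mathbf{6}&\mathbf{11}&\mathbf{4}&\mathbf{12}&\mathbf{10}&\mathbf{14}\\\hline
0&-937&-456&-171&-160&-127&-38&-28&13&48&77&157&263&265&+\infty\\
3&-982&-221&-171&-170&-127&-38&-28&13&48&77&157&171&252&258\\
6&-982&-244&-171&-160&-127&-48&-28&13&48&49&170&171&195&258\\
9&-1027&-244&-171&-168&-127&-48&-28&-1&38&49&157&171&206&258\\
12&-982&-267&-263&-178&-127&-48&-47&-1&38&49&165&171&206&258\\\hline
k&\mathbf{1}&\mathbf{3}&\mathbf{2}&\mathbf{5}&\mathbf{4}&\mathbf{9}&\mathbf{7}&\mathbf{11}&\mathbf{8}&\mathbf{10}&\mathbf{6}&\mathbf{13}&\mathbf{12}&\mathbf{14}\\\hline
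1&-653&-445&-173&-139&-121&-116&1&92&96&118&130&662&680&927\\
4&-697&-457&-194&-144&-129&-101&1&51&98&126&138&335&441&971\\
7&-697&-473&-194&-144&-129&-117&1&51&60&76&128&335&457&971\\
10&-740&-470&-215&-212&-137&-125&-38&59&60&81&85&355&470&1014\\
13&-697&-678&-431&-204&-202&-128&-35&51&60&76&101&335&473&971\\\hline
k&\mathbf{1}&\mathbf{11}&\mathbf{5}&\mathbf{13}&\mathbf{7}&\mathbf{12}&\mathbf{6}&\mathbf{9}&\mathbf{3}&\mathbf{10}&\mathbf{4}&\mathbf{8}&\mathbf{2}&\mathbf{14}\\\hline
2&-265&-258&-177&-140&-60&-4&-1&1&3&76&78&174&371&670\\
5&-265&-193&-188&-140&-60&-3&-1&1&3&66&78&164&371&715\\
8&-265&-205&-177&-140&-61&-3&-1&1&3&66&78&150&394&715\\
11&-265&-205&-191&-140&-61&-3&-1&1&3&66&97&160&371&760\\
14&-\infty&-218&-204&-140&-61&-3&-1&1&4&66&97&160&678&715\\\hline
\end{array}\]
\caption{The limits of $s_{kj}$, rounded to the nearest integer. The bold headings give $j-k$ modulo $15$.}\label{tab}
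\end{table}

Every row is strictly increasing. For small $g$ the arrangement is therefore simple, and the bold headings give the order of the crossings on each line. These orders are invariant under adding $3$ to all indices modulo $15$. By (F2), applied to the first two lines of each triple, the following are triangles:
\[\begin{array}{lllll}
(1,2,4)&(1,3,4)&(1,3,6)&(1,5,6)&(1,5,10)\\
(1,8,10)&(1,8,12)&(1,9,12)&(1,9,11)&\\
(2,0,9)&(2,5,12)&(2,6,12)&(2,8,11).&
\end{array}\]
No two of these sets are translates of each other modulo $15$, so adding multiples of $3$ gives $65$ triangles. Moreover, $\ell_k\cap\ell_{k+1}$ is the first crossing on $\ell_k$ and the last on $\ell_{k+1}$, for every $k$ modulo $15$. This gives $15$ unbounded wedges, which form triangles with the line at infinity.

Now apply the projective map $(x,y)\mapsto(-x,1)/(y+160)$. It sends $\ell_7$, which is the line $y=-160$, to infinity. It sends the line at infinity to $Y$, and the point at infinity of $\ell_k$ to $(\tan\theta_k,0)$. Of the $80$ projective triangles, at most $13+2$ touch $\ell_7$. We obtain $15$ lines with at least $65=15\cdot13/3$ triangles. All segments are thus used, so the arrangement is $g$-regular and attains \eqref{eq:rough}.

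\medskip

3. \emph{Nineteen pseudo-lines with $107$ triangles.} We draw a wiring diagram \cite{Goo} with wires $0,1,1',\dots,9,9'$. It is symmetric about a vertical axis, the reflection exchanging $i$ and $i'$ and fixing $0$. The wires $i$ and $i'$ cross on the axis. Just to the right of it, the order from bottom to top is $1,1',0,2,2',\dots,9,9'$.

Going to the right, we first cross $1'$ with $0$. The wire $1$ stays at the bottom, and the others now form nine pairs, each of which has just crossed. The \emph{move} $k$ acts on the pairs in positions $k$ and $k+1$ by
\[(a\,b)(c\,d)\ \longmapsto\ (c\,a)(d\,b):\]
it crosses $b$ with $c$, then $a$ with $c$ and $b$ with $d$. By (F2) it closes the two triangles $abc$ and $bcd$, and each new pair has again just crossed. We perform the following $26$ moves.
\[\begin{array}{l|l}
\text{moves}&\text{resulting pairs}\\\hline
&(0\,1')(2\,2')(3\,3')(4\,4')(5\,5')(6\,6')(7\,7')(8\,8')(9\,9')\\
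1,2,\dots,8&(2\,0)(3\,2')(4\,3')(5\,4')(6\,5')(7\,6')(8\,7')(9\,8')(9'\,1')\\
2,3,\dots,6&(2\,0)(4\,3)(5\,3')(6\,4')(7\,5')(8\,6')(7'\,2')(9\,8')(9'\,1')\\
7,6,\dots,1&(9\,2)(4\,0)(5\,3)(6\,3')(7\,4')(8\,5')(7'\,6')(8'\,2')(9'\,1')\\
5,4,3,2&(9\,2)(8\,4)(5\,0)(6\,3)(7\,3')(5'\,4')(7'\,6')(8'\,2')(9'\,1')\\
3,6&(9\,2)(8\,4)(6\,5)(3\,0)(7\,3')(7'\,5')(6'\,4')(8'\,2')(9'\,1')
\end{array}\]
Last, the wire $7$ crosses $0$ and then $3$, which closes one more triangle. The order at the right end is
\[1,9,2,8,4,6,5,7,3,0,3',7',5',6',4',8',2',9',1'.\]
The order at the left end is obtained by exchanging each $i$ with $i'$, so it is the reverse order. Hence any two wires cross. There are $9+2(1+3\cdot26+2)=\binom{19}{2}$ crossings, so any two wires cross exactly once.

We have found $53$ triangles on each side of the axis, and the wires $0,1,1'$ bound one more across it. This makes $107=\lfloor19\cdot17/3\rfloor$. Only $19\cdot17-3\cdot107=2$ segments are unused, so some pseudo-line is full.
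\end{proof}

\end{document}
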